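\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Strict Nesting and Classification]{Strong Mean Value Sets for
Elliptic Operators: Strict Nesting and a Short Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Armstrong and Blank recently classified the strong mean value sets of a
symmetric uniformly elliptic divergence-form operator with bounded
measurable coefficients. They are the open sets lying between one of
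Caffarelli's canonical sets and the interior of its closure. We give a
shorter proof. The new step is a half-page iteration showing that the
canonical sets with a given center are compactly contained in one another,
which was previously known for $C^{1,1}$ coefficients. This makes all
estimates on subsolutions near the free boundary unnecessary.

We also shorten the construction of a weak mean value set that is not
strong, and we remove the regularity hypotheses from the theorem that such
a set forces a hole in the canonical set.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

By the theorems of Epstein--Schiffer \cite{ES} and Kuran \cite{Ku}, a
bounded open set over which every integrable harmonic function averages to
its value at $x_0$ must be a ball centered at $x_0$. Now let
$L:=\div(A\nabla\cdot)$ on $\R^n$, $n\ge2$, with $A$ bounded, measurable,
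symmetric, and uniformly elliptic. Caffarelli \cite{C} observed that the
role of balls is then played by the noncontact sets $D_r(x_0)$ of an
obstacle problem, and Blank and Hao \cite{BH} carried out the construction.
These \emph{canonical sets} increase with $r$ and have volume $r^n$.
Armstrong and Blank \cite{AB} determined to what extent their mean value
property characterizes them. We recall their terminology.

\begin{definition}[Weak and strong mean value sets]
Let $D$ be a bounded open set containing $x_0$, and put
$$\Theta_D(v):=v(x_0)-\frac1{|D|}\int_D v\,dx .$$
We say that $D$ is a \emph{weak mean value set} at $x_0$ if
$\Theta_D(v)=0$ whenever $v\in L^1(D)\cap W^{1,2}_{\rm loc}(D)$ and $Lv=0$
in $D$. It is a \emph{strong mean value set} at $x_0$ if $\Theta_D(v)\le0$
whenever $v\in L^1(D)\cap W^{1,2}_{\rm loc}(D)$ and $Lv\ge0$ in $D$.
\end{definition}

\noindent
Taking $\pm v$ shows that strong sets are weak. Let $G$ be the Dirichlet
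Green function of an auxiliary domain $\Omega\Supset D$, for instance a
large ball. For $f\in L^\infty(\Omega)$, let $\psi_f\in W^{1,2}_0(\Omega)$
solve $L\psi_f=f$. The \emph{weak modified Schwarz $L$-potential} and the
\emph{maximal mean-value gap} of $D$ are
\begin{equation}\label{eq:pot}
 W_D(x):=G(x,x_0)-\frac1{|D|}\int_D G(x,y)\,dy,
 \qquad
 \delta(D):=\sup_{0\le f\le1}\Theta_D(\psi_f).
\end{equation}
Our purpose is to give a simpler proof of the main result of \cite{AB}.

\begin{mainthm}[Classification; {\cite[Theorem 1]{AB}}]\label{class}
Let $E:=D_r(x_0)$, where $r>0$. For a bounded open set $D\ni x_0$ of volume
$r^n$, these statements are equivalent:
\begin{enumerate}
\item $D$ is a strong mean value set at $x_0$;
\item $D$ is a weak mean value set at $x_0$, and $W_D\ge0$;
\item $E\subset D\subset\Int\overline E$;
\item $D$ is a weak mean value set at $x_0$, and $\delta(D)=0$.
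\end{enumerate}
They imply that $|D\triangle E|=0$, and that $W_D=W_E$ on
$\Omega\setminus\{x_0\}$ for each common auxiliary domain $\Omega$. Among
the strong mean value sets at $x_0$ of volume $r^n$, the least is $E$ and
the greatest is $\Int\overline E$. In particular, there is only one
precisely when $E=\Int\overline E$.
\end{mainthm}

The implications $(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(3)$ are short
Green-potential arguments of a classical kind; see \cite{S,ShSj} for the
Laplacian. For these we follow \cite{AB}, keeping only a one-sided
comparison. The difficulty is in $(3)\Rightarrow(1)$. One must show that
$|\partial E|=0$, and that the mean value inequality holds for subsolutions
which are defined only on $E$ and may be unbounded near $\partial E$.

In \cite{AB} the first fact is quoted from \cite{BH}. The second is
\cite[Lemma 3.6]{AB}, which is proved in the manner of the classical
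approximation theorems for quadrature domains \cite{He,S}. The subsolution
is truncated and cut off near $\partial E$, the boundary layer is covered
by balls of bounded overlap, and the error is controlled by supremum and
gradient estimates on each ball, for both the subsolution and the test
function. We obtain both facts at once from the following theorem.

\begin{mainthm}[Strict nesting]\label{nest}
If $0<r<s$, then $\overline{D_r(x_0)}\subset D_s(x_0)$.
\end{mainthm}

Indeed, $\partial E$ then lies in shells of arbitrarily small volume.
Moreover, Caffarelli's test functions have compact support in $E$, so they
can be used as they stand. The second consequence is pointed out in
\cite{AB}, just before Lemma 3.6, but strict nesting was not available
there. It was proved for $C^{1,1}$ coefficients in \cite{ArmB}, by using a
derivative of the solution as a barrier, and that paper lists the case of
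rougher coefficients as open. We know of no earlier proof in that case,
though we have not seen the companion manuscript announced in \cite{AB}.

Our proof takes no derivatives of the solutions. It improves a bound for
the \emph{ratio} of two obstacle solutions by a fixed factor, at a summable
cost in the radius. Gaining a fixed factor on a ball of radius comparable
to $\sqrt{u(p)}$ is an idea from the nondegeneracy proof of Blank and Hao
\cite[Lemmas 3.5--3.7]{BH}, where it is applied to a single solution $u$.
Iterating bounds on a ratio is familiar from boundary Harnack principles;
see \cite{AS} for equations with a right-hand side. We use no such
principle.

The other two main results of \cite{AB} are not needed for
Theorem~\ref{class}. We include them because the first has a short proof
and the second can be strengthened by Theorem~\ref{nest}.

\begin{mainthm}[A weak set that is not strong; {\cite[Theorem 2]{AB}}]
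\label{example}
In each dimension $n\ge2$ there is a smooth, symmetric, uniformly elliptic
$A$, equal to $I$ off a compact subset of $B_1(0)$, for which $B_1(0)$ is a
weak mean value set at $0$ and is not a strong one. If $n=2$, then
$\det A=1$ can be arranged.
\end{mainthm}

\begin{mainthm}[Holes without regularity]\label{hole}
Let $D$ be a weak mean value set at $x_0$ that is not strong, and let $E$
be the canonical set at $x_0$ with $|E|=|D|$. Then $\partial D\subset E$.
Some component of $\R^n\setminus E$ lies in $D$ and contains a ball, and
another is unbounded and has infinite measure.
\end{mainthm}

\noindent
This is \cite[Theorem 3]{AB} without its assumptions that $\partial D$ is
$C^{1,1}$ and that $A$ is smooth near $\partial D$.

Section~\ref{background} lists the linear estimates we use.
Section~\ref{MVT} proves Theorem~\ref{nest} and the mean value inequality.
Section~\ref{potentials} records the properties of $W_D$, and
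Section~\ref{classification} completes the proof of Theorem~\ref{class}.
Theorems~\ref{example} and~\ref{hole} are proved in Sections~\ref{weak}
and~\ref{holes}.

\section{Assumptions, Notation, and Background}\label{background}

Throughout, $A$ is a measurable symmetric matrix field on $\R^n$ with
eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. Equations and
inequalities are meant weakly. Solutions with bounded right-hand side are
taken to be continuous. We use the weak and strong maximum principles
\cite[Theorems 8.1 and 8.19]{GT} freely.

An \emph{auxiliary domain} is a bounded domain $\Omega$ that is regular for
the Dirichlet problem. We need these standard properties of its Green
function \cite[Sections 5--7]{LSW}. It is positive and symmetric. The
function $G(\cdot,y)$ is integrable, satisfies $LG(\cdot,y)=-\delta_y$, is
continuous and locally $W^{1,2}$ away from $y$, and tends to $+\infty$ at
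$y$. For $f\in L^\infty(\Omega)$, the continuous function $\psi_f$ is given
at every point by
\begin{equation}\label{eq:green}
 \psi_f(x)=-\int_\Omega G(x,y)f(y)\,dy .
\end{equation}
For any set $S\subset\Omega$ of positive measure we define $W_S$ as in
\eqref{eq:pot}, with $W_S(x_0)=+\infty$. Thus
\begin{equation}\label{eq:WS}
 W_S=G(\cdot,x_0)+\psi_{\chi_S/|S|},
 \qquad LW_S=\frac{\chi_S}{|S|}-\delta_{x_0}.
\end{equation}

The only estimates in our argument are the following two; compare
\cite[Theorem 3.2 and Lemma 3.4]{BH}. The functions in them are continuous
and of class $W^{1,2}$ on the balls in question.

\begin{lemma}[Quadratic bounds]\label{bounds}
There are $K,\kappa>0$, depending only on $n,\lambda,\Lambda$, with these
properties.
\begin{enumerate}
\item[(a)] If $w\ge0$ and $|Lw|\le1$ in $B_{4|p-q|}(q)$, and $w(q)=0$, then
 $w(p)\le K|p-q|^2$.
\item[(b)] If $F\ge0$ and $LF\le-a<0$ in $B_\rho(p)$, then
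 $F(p)\ge\kappa a\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Harnack inequality
$\sup_{B_\rho(q)}w\le K(\inf_{B_\rho(q)}w+\rho^2)$ of
\cite[Theorems 8.17 and 8.18]{GT}, with $\rho=|p-q|$. For (b), let $g$ be
the Green function of $B_\rho(p)$. The maximum principle gives
$F(p)\ge a\int g(p,y)\,dy$. On $B_{\rho/2}(p)$, the function $g(p,\cdot)$
is at least a constant $c(n,\lambda,\Lambda)>0$ times the corresponding
Green function of $\Delta$, by \cite[Theorem 7.1]{LSW} and scaling. Its
integral is therefore at least $\kappa\rho^2$.
\end{proof}

\section{The Mean Value Theorem via Strict Nesting}\label{MVT}

We fix $x_0$ and index the canonical sets by volume, writing
$E_t:=D_{t^{1/n}}(x_0)$. By definition, $E_t$ is the noncontact set
$\{u<G(\cdot,x_0)\}$ of the solution $u\in W^{1,2}_0(\Omega)$ of
$$u\le G(\cdot,x_0),\qquad Lu=-t^{-1}\chi_{\{u<G(\cdot,x_0)\}}$$
in a large ball $\Omega$. From the theory of this problem we take only the
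existence result which the statement of Theorem~\ref{class} presupposes.
In terms of the height $W_t:=G(\cdot,x_0)-u$ it reads as follows.

\begin{proposition}[The canonical sets; {\cite[Theorem 6.3]{BH}},
{\cite[Section 4]{BBL}}]\label{exist}
There is a constant $C_0=C_0(n,\lambda,\Lambda)$, and for each $t>0$ an
open set $E_t\subset B_{C_0t^{1/n}}(x_0)$, such that in every ball
$\Omega=B_M(x_0)$ with $M\ge2C_0t^{1/n}$,
\begin{equation}\label{eq:height}
 W_t=G(\cdot,x_0)-\frac1t\int_{E_t}G(\cdot,y)\,dy\ \ge0,
 \qquad E_t=\{W_t>0\}.
\end{equation}
\end{proposition}

\begin{remark}[The plane]
The paper \cite{BH} is written for $n\ge3$. When $n=2$, only the
boundedness of $E_t$ calls for comment, and we recall the argument from
\cite[Remark 3.3]{AB}. On the annulus $M/4<|x-x_0|<3M/4$ we have
$tW_t\le tG(\cdot,x_0)\le Ct$. If $W_t$ were positive at a point of
$\partial B_{M/2}(x_0)$, then $tW_t$ would reach $cM^2$ on that annulus by
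\cite[Theorem 3.9]{BH}. So for $M^2>Ct/c$ the height vanishes on this
sphere, and by the maximum principle it vanishes outside it. Enlarging
$\Omega$ then adds the same $L$-harmonic function to $G(\cdot,x_0)$ and to
$u$, and leaves $E_t$ unchanged.
\end{remark}

In this section $\Omega$ is a ball large enough for all the parameters in
use. Testing $LW_t=t^{-1}\chi_{E_t}-\delta_{x_0}$ with a cutoff equal to
$1$ near $\overline{E_t}$ gives
$$|E_t|=t,\qquad\text{and hence}\qquad W_t=W_{E_t}.$$
As in \cite{AB}, a subsolution $v$ is evaluated through its upper
semicontinuous representative, which by \cite[Corollary 6.4]{BH} is given
by
\begin{equation}\label{eq:rep}
 v(x_0)=\lim_{t\downarrow0}\frac1t\int_{E_t}v\,dx .
\end{equation}
For continuous $v$ this is the usual value.

We begin with the standard comparison argument, which also appears in
\cite[Theorem 5.2]{AB}.

\begin{lemma}[Comparison of potentials]\label{comp}
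Let $S,T\subset\Omega$ be measurable, with $0<|S|\le|T|$. If $W_S=0$ on
$\Omega\setminus S$ and $W_T\ge0$, then $W_S\le W_T$. In particular,
$W_t\le W_s$ and $E_t\subset E_s$ for $t<s$.
\end{lemma}

\begin{proof}
By \eqref{eq:WS}, $\varphi:=W_S-W_T$ equals $\psi_f$ with
$f=\chi_S/|S|-\chi_T/|T|$. Its positive part $\varphi_+$ vanishes off $S$,
and $f\ge0$ on $S$. Hence
$\int A\nabla\varphi_+\cdot\nabla\varphi_+=-\int f\varphi_+\le0$, and so
$\varphi_+=0$.
\end{proof}

The next lemma is the new step.

\begin{lemma}[Separation of free boundaries]\label{sep}
Let $u,w\ge0$ be $W^{1,2}$ solutions of $Lu=\chi_{\{u>0\}}$ and
$Lw=\chi_{\{w>0\}}$ near a point $z$. Suppose that $w(z)=0$ and that
$u\le\theta w$ for some $\theta\in(0,1)$. Then $u\equiv0$ near $z$.
\end{lemma}

\begin{proof}
Choose $R_0$ so that the hypotheses hold in $B_{9R_0}(z)$. Then
Lemma~\ref{bounds}(a) applies to $u$ and to $w$ for all
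$p,q\in B_{R_0}(z)$. Set $\gamma:=\kappa(1-\theta)/(4K)$. We claim that,
for $0<m\le\theta$ and $0<R\le R_0$,
\begin{equation}\label{eq:step}
 u\le mw\ \text{ in }B_R(z)
 \quad\Longrightarrow\quad
 u\le\frac{m}{1+\gamma}\,w\ \text{ in }B_{(1-\sqrt m/2)R}(z).
\end{equation}

Let $p$ be a point of the smaller ball with $u(p)>0$, and define $\rho>0$
by $u(p)=4K\rho^2$. Since $w(z)=0$, Lemma~\ref{bounds}(a) gives
$u(p)\le mw(p)\le mKR^2$. Thus $\rho\le\sqrt m\,R/2$, and
$B_\rho(p)\subset B_R(z)$. Also $u$ has no zero in $B_\rho(p)$, since by
the same lemma a zero would force $u(p)\le K\rho^2$. Therefore
$$mw-u\ge0\quad\text{and}\quad L(mw-u)\le\theta-1
 \qquad\text{in }B_\rho(p).$$
Lemma~\ref{bounds}(b) now gives
$mw(p)-u(p)\ge\kappa(1-\theta)\rho^2=\gamma u(p)$, which proves
\eqref{eq:step}.

Put $m_k:=\theta(1+\gamma)^{-k}$ and $R_{k+1}:=(1-\sqrt{m_k}/2)R_k$. By
induction, $u\le m_kw$ in $B_{R_k}(z)$. Because $\sum\sqrt{m_k}<\infty$,
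the radii decrease to a limit $R_\infty>0$. Letting $k\to\infty$, we find
that $u=0$ in $B_{R_\infty}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nest}]
Let $0<t<s$ and $z\in\Omega\setminus E_s$, so that $z\ne x_0$. Near $z$,
the functions $u:=tW_t$ and $w:=sW_s$ solve the equations of
Lemma~\ref{sep}. We have $w(z)=0$, and $u\le(t/s)w$ by Lemma~\ref{comp}.
Hence $W_t$ vanishes near $z$, which means that $z\notin\overline{E_t}$.
\end{proof}

Caffarelli's proof of the mean value inequality \cite{C} now works inside
the canonical set itself.

\begin{corollary}[Canonical sets are strong]\label{strong}
For each $V>0$, the set $E:=E_V$ is a strong mean value set at $x_0$, and
$|\partial E|=0$.
\end{corollary}

\begin{proof}
For every $s>V$, Theorem~\ref{nest} gives $\partial E\subset E_s\setminus E$,
a set of measure $s-V$. So $|\partial E|=0$.

Let $v\in L^1(E)\cap W^{1,2}_{\rm loc}(E)$ satisfy $Lv\ge0$ in $E$, and let
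$0<\sigma<t<V$. The function $F:=W_t-W_\sigma$ lies in
$W^{1,2}_0(\Omega)$, is nonnegative, and is supported in $\overline{E_t}$.
By Theorem~\ref{nest} this is a compact subset of $E$. We may therefore
test $Lv\ge0$ with $F$, and test the equation for $F$ with $\eta v$, where
$\eta\in C_c^\infty(E)$ equals $1$ near $\overline{E_t}$. The result is
$$0\le-\int_E A\nabla v\cdot\nabla F\,dx
 =\frac1t\int_{E_t}v\,dx-\frac1\sigma\int_{E_\sigma}v\,dx .$$
Let $\sigma\downarrow0$ and use \eqref{eq:rep}. Then let $t\uparrow V$.
Since $|E\setminus E_t|=V-t\to0$ and $v\in L^1(E)$, we obtain
$\Theta_E(v)\le0$.
\end{proof}

\section{Schwarz Potentials and the Mean-Value Gap}\label{potentials}

The following facts are in \cite[Sections 4 and 5]{AB}. We give the proofs,
which are a few lines long.

\begin{lemma}[The potential of a weak mean value set]\label{potlem}
Let $D$ be a weak mean value set at $x_0$, and let $\Omega\Supset D$ be an
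auxiliary domain. Then $W_D=0$ at every point of $\Omega\setminus D$, and
\begin{equation}\label{eq:gap}
 \delta(D)=\int_D\max\{-W_D,0\}\,dx .
\end{equation}
Neither $W_D|_D$ nor $\delta(D)$ depends on $\Omega$.
\end{lemma}

\begin{proof}
For $z\in\Omega\setminus D$, the function $G(z,\cdot)$ is an integrable
solution in $D$, so $W_D(z)=\Theta_D(G(z,\cdot))=0$. By \eqref{eq:green},
Fubini's theorem, and the symmetry of $G$,
\begin{equation}\label{eq:dual}
 \Theta_D(\psi_f)=-\int_\Omega W_Df\,dx
 \qquad\text{for }f\in L^\infty(\Omega).
\end{equation}
Maximizing over $0\le f\le1$ gives \eqref{eq:gap}. Finally, let $f$ vanish
off $D$. The functions $\psi_f$ for two auxiliary domains differ in $D$ by
a bounded solution, so they have the same gap. By \eqref{eq:dual} the two
potentials agree in $D$.
\end{proof}

\section{Uniqueness and Classification}\label{classification}

\begin{proof}[Proof of Theorem~\ref{class}]
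By Lemma~\ref{potlem}, statements (2) and (4) do not depend on the
auxiliary domain, so we work in a large ball.

$(1)\Rightarrow(4)$. The set $D$ is weak. For $f\ge0$ the function $\psi_f$
is a subsolution, so $\Theta_D(\psi_f)\le0$, with equality for $f=0$.

$(4)\Rightarrow(2)$. This follows from Lemma~\ref{potlem} and the
continuity of $W_D$ away from $x_0$.

$(2)\Rightarrow(3)$. Lemma~\ref{comp} gives $W_E\le W_D$. With
Lemma~\ref{potlem} this yields
$$E=\{W_E>0\}\subset\{W_D>0\}\subset D .$$
The volumes are equal, so the open set $D\setminus\overline E$ has measure
zero and is empty. As $D$ is open, $D\subset\Int\overline E$.

$(3)\Rightarrow(1)$. Here $E\subset D$ and $|D\setminus E|=0$. An
integrable subsolution $v$ on $D$ restricts to one on $E$, and
$\Theta_D(v)=\Theta_E(v)\le0$ by Corollary~\ref{strong}.

Under these conditions $|D\triangle E|=0$, so formula \eqref{eq:pot} gives
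$W_D=W_E$ on any common auxiliary domain. Since $|\partial E|=0$, both $E$
and $\Int\overline E$ are bounded open sets of volume $r^n$ that contain
$x_0$ and satisfy (3). The remaining assertions follow.
\end{proof}

\section{A Weak Mean Value Set That Is Not Strong}\label{weak}

As in \cite{AB}, we transport the Laplacian by a radial diffeomorphism; for
this change of variables see \cite[Section 2.2]{KSVW}. In place of the
computation of the potential in \cite{AB}, we test directly with a smoothed
logarithm. The result is a smooth version of an example of T.~Lyons
\cite[pp.~78--79]{Ko}, recalled in the introduction of \cite{AB}, in which
the mass of an off-center disk is moved to its center.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $D:=B_1(0)$, and fix $p$ with $|p|=1/2$. For $0<\varepsilon<1/8$,
choose a smooth function $s$ on $[0,\infty)$ with $s'>0$, such that
$s(\tau)=\tau/(8\varepsilon)$ for $\tau\le\varepsilon$ and $s(\tau)=\tau$
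for $\tau\ge1/5$. Define
$$\Psi(p+\tau e):=p+s(\tau)e\quad(|e|=1),\qquad J:=\det D\Psi,\qquad
 A\circ\Psi:=\frac{D\Psi\,D\Psi^T}{J}.$$
The diffeomorphism $\Psi$ is the identity off $B_{1/5}(p)$, so it preserves
$D$ and fixes $0$. The field $A$ is smooth, symmetric, and uniformly
elliptic. It equals $I$ off that ball, and $\det A\circ\Psi=J^{2-n}$.
Changing variables in the weak formulation shows that $v$ is a solution, or
a subsolution, exactly when $h:=v\circ\Psi$ is harmonic, or subharmonic.

The function $J-1$ is radial about $p$, vanishes off $B_{1/5}(p)$, and has
integral zero. By the mean value property on spheres about $p$, it is
orthogonal to every harmonic function on $D$. So for every integrable
solution $v$,
$$\int_Dv\,dx=\int_DhJ\,dy=\int_Dh\,dy=|D|\,h(0)=|D|\,v(0).$$
Thus $D$ is weak.

Now take $h(y):=\log(\varepsilon^2+|y-p|^2)$, which is smooth and is
subharmonic because $n\ge2$. The subsolution $v:=h\circ\Psi^{-1}$ satisfies
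$v\le1$ in $D$, and $v\le\log(2\varepsilon^2)$ in
$\Psi(B_\varepsilon(p))=B_{1/8}(p)$. Its average over $D$ is therefore at
most $1+8^{-n}\log(2\varepsilon^2)$, while $v(0)>-\log4$. For small
$\varepsilon$ we get $\Theta_D(v)>0$, so $D$ is not strong.
\end{proof}

\section{Enclosure and Holes without Regularity}\label{holes}

In \cite{AB}, regularity is needed in order to apply the Hopf lemma on
$\partial D$. We instead compare $D$ with a slightly smaller canonical set
and apply Theorem~\ref{nest}.

\begin{proof}[Proof of Theorem~\ref{hole}]
Let $V:=|D|$, and work in a large ball $\Omega$. The set $D$ is connected,
because the indicator of a component is a solution. By
Lemmas~\ref{comp} and~\ref{potlem}, the continuous function
$\varphi:=W_E-W_D$ is nonnegative, and $L\varphi=(\chi_E-1)/V\le0$ in $D$.
If $\varphi$ vanished identically in $D$, then $W_D\ge0$ and $D$ would be
strong by Theorem~\ref{class}. Hence $\varphi>0$ in $D$, by the strong
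maximum principle.

Fix a ball $B\Subset D$ centered at $x_0$. For $t<V$, formula
\eqref{eq:height} and the inclusion $E_t\subset E$ give
$tW_t\ge VW_E-(V-t)G(\cdot,x_0)$. Therefore
$$H:=VW_D-tW_t\le-V\varphi+(V-t)G(\cdot,x_0).$$
Choose $t$ so close to $V$ that the right side is negative on $\partial B$.
Off $D$ we have $H=-tW_t\le0$, and in $D\setminus\overline B$ we have
$LH=1-\chi_{E_t}\ge0$. By the maximum principle, $H\le0$ in
$\Omega\setminus B$.

Suppose that $z\in\partial D\setminus\overline{E_t}$. In a small ball about
$z$ we then have $W_D\le0=W_D(z)$ and $LW_D=\chi_D/V\ge0$. The strong
maximum principle makes $W_D$ vanish in this ball, and so $\chi_D=0$ almost
everywhere in it. This is impossible, since the ball meets the open set
$D$. By Theorem~\ref{nest} we conclude that
$\partial D\subset\overline{E_t}\subset E$.

Since $D$ is not strong, $D\not\subset\overline E$. Otherwise
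$|\partial E|=0$ and $|D|=|E|$ would give $|D\triangle E|=0$, and hence
$\varphi\equiv0$. So $D\setminus\overline E$ contains a ball. The component
of $\R^n\setminus E$ containing this ball misses $\partial D$, and
therefore lies in $D$. The exterior of a large ball is connected, and it
lies in a second component, of infinite measure.
\end{proof}

In particular, for the operator of Theorem~\ref{example}, the canonical set
at $0$ of volume $|B_1(0)|$ contains the unit sphere and omits a ball
inside it.

\end{document}
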